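\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\I}{{\mathbf 1}}

\title{On the Largest Load in Balanced Allocations with General Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balls with independent identically distributed weights are placed one by one,
each in the lightest of $d\ge2$ bins sampled out of $n$. For every weight
distribution with finite variance and any number $m\ge n^3$ of balls, we find
the distribution of the gap between the largest and the average load,
asymptotically in $n$ and up to a bounded shift. The gap behaves as the maximum
of $n$ independent copies of a solution of
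$X=_{\rm st}\sigma_r+\min(X_1,\ldots,X_d)$, where $\sigma_r$ has the residual
weight distribution. This gives limit laws for heavy-tailed weights and exact
leading constants for light-tailed ones.

We also obtain the limit law for regularly varying weights with infinite
variance, and show that the gap is tight in $m$ if and only if the mean weight
is finite. The starting point is the majorant by independent single-server
queues that Foss and Korshunov constructed for the multi-server queue.
\end{abstract}

\section{Introduction and main results.}\label{intro}

There are $n$ bins, initially empty, and an integer $d\ge2$ is fixed. Balls
$1,2,\ldots$ have independent non-negative weights $\sigma_1,\sigma_2,\ldots$
with common distribution $B$. We write $\sigma$ for a typical weight and
$\overline B(x)=\P\{\sigma>x\}$, and assume $\overline B(0)>0$. Each ball
samples $d$ bins, uniformly and with replacement, and goes to the least loaded
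of them. Ties are broken by the labels of the bins.

Let $V_i(m)$ be the total weight in bin $i$ after $m$ balls. Let
$W_1(m)\ge\cdots\ge W_n(m)$ be the same loads in non-increasing order, and
$A(m)$ their average. The quantity of interest is the {\it gap}
$$
G(m)=W_1(m)-A(m).
$$
Denote by $S_{r,x}$ the operator that adds $x$ to the $r$th coordinate of an
ordered vector and then restores the order. Then
\begin{equation}\label{rec}
W(m)=S_{R_m,\sigma_m}W(m-1),\qquad \P\{R_m\le r\}=(r/n)^d,
\end{equation}
where the {\it ranks} $R_m$ are independent of each other and of the weights.

For unit weights the gap is known up to an additive constant: with probability
tending to one,
\begin{equation}\label{unit}
G(m)=\frac{\log\log n}{\log d}+O(1).
\end{equation}
This was proved by Azar, Broder, Karlin and Upfal \cite{ABKU} for $m=n$, and by
Berenbrink, Czumaj, Steger and V\"ocking \cite{BCSV} in the {\it heavily loaded
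case}, where $m$ is arbitrarily large.

The results for random weights are much less precise. Talwar and Wieder
\cite{TW07} proved that the gap does not grow with $m$ if $B$ has a finite
second moment and satisfies a smoothness condition. Peres, Talwar and Wieder
\cite{PTW} obtained the bound $O(\log n)$ when $B$ has an exponential moment.
Talwar and Wieder \cite{TW14} refined it for lighter tails, obtaining
$O(\log\log n)$ for bounded weights. These bounds do not identify the leading
constant, and the last two do not apply to lognormal or Pareto weights. To the
best of our knowledge, it has remained open what replaces (\ref{unit}) for a
general $B$. This is the question answered here.

If the mean weight is finite, we normalise it by $\E\sigma=1$. Let $\sigma_r$
have the {\it residual distribution} $B_r$, with density $\overline B(x)$,
$x>0$. The following heuristic suggests the answer. Let $n$ balls arrive per
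unit of time, so that the average load grows at speed one. Suppose that the
loads, seen from the average, look like independent copies of a random variable
$X$. A new ball then lands at height $M=\min(X_1,\ldots,X_d)$. Equating the
flows through level $y$ in the two directions, we find that $X$ has density
$\P\{M\le y<M+\sigma\}$, which is the density of $M+\sigma_r$. In terms of
$\varphi(y)=\P\{X>y\}$,
\begin{equation}\label{profile}
\varphi(y)=\E\varphi(y-\sigma_r)^d,\qquad y\in\R.
\end{equation}

Define $\theta>0$ by $d\,\E e^{-\theta\sigma_r}=1$. By a {\it profile} we mean a
non-increasing solution $\varphi:\R\to(0,1]$ of (\ref{profile}) such that
$\varphi(\infty)=0$ and $1-\varphi(y)\le e^{\theta y}$. A profile always exists.
It may be computed by iterating (\ref{profile}) from $(1-e^{\theta y})^+$, see
Lemma \ref{l.exist}. We fix one.

Equation (\ref{profile}) is not new. It describes the travelling wave of a
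rank-based particle system studied by Greenberg, Shenker and Stolyar \cite{GSS}
and by Stolyar \cite{St1,St2}, who proved, under additional assumptions on $B$,
that the stationary empirical distribution converges to the wave. That
convergence concerns positive fractions of the bins. Our main result says that
the wave remains accurate as far as the single heaviest bin.

\begin{theorem}\label{th.main}
Let $\E\sigma=1$ and $\E\sigma^2<\infty$. There is a constant $C=C(B,d)$ such
that, as $n\to\infty$, uniformly in $y\in\R$ and $m\ge n^3$,
\begin{equation}\label{main}
e^{-n\varphi(y-C)}-o(1)\le\P\{G(m)\le y\}\le e^{-n\varphi(y+C)}+o(1).
\end{equation}
The left inequality holds uniformly in all $m\ge0$, and for it the condition
$\E\sigma^p<\infty$ for some $p>1$ is sufficient.
\end{theorem}

So, up to a bounded shift, the gap is distributed as the maximum of $n$
independent copies of $X$. No smoothness of $B$ and no regularity of its tail is
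assumed. For example, for exponential weights
$\varphi(y)=(1+(d-1)e^{(d-1)y})^{-1/(d-1)}$ is a profile, and hence
$G(m)-\log n$ is bounded in probability. The theorem is proved in Sections
\ref{lower} and \ref{upper}.

For heavy tails the shift plays no role and we obtain a limit law. The
distribution $B_r$ is called {\it subexponential} if
$\overline{B_r*B_r}(x)\sim2\overline B_r(x)$ as $x\to\infty$. This holds for
Pareto, lognormal and heavy-tailed Weibull weights, see \cite{FKZ}.

\begin{corollary}\label{c.heavy}
Let $\E\sigma=1$.

(i) If $\E\sigma^2<\infty$ and $B_r$ is subexponential, then, uniformly in $y$
and $m\ge n^3$,
$$
\P\{G(m)\le y\}=e^{-n\overline B_r(y)}+o(1).
$$

(ii) Let $\overline B$ be regularly varying with index $-\gamma<-1$, and define
$b_n$ by $n\overline B_r(b_n)=1$. There are numbers $m_n$ such that, for every
$x>0$ and uniformly in $m\ge m_n$,
$$
\P\{G(m)\le xb_n\}\to\exp(-x^{1-\gamma}).
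$$
\end{corollary}

For Pareto weights the gap is therefore of order $n^{1/(\gamma-1)}$, which is
much more than the largest of $n$ weights. For tails lighter than exponential,
several balls contribute to the largest load, and the leading constant depends
on $d$.

\begin{corollary}\label{c.light}
Let $\E\sigma=1$. The following limits hold in probability, uniformly in
$m\ge n^3$.

(i) If $-\log\overline B(x)\sim\lambda x^\kappa$ with $\lambda,\kappa>0$, then
$$
\frac{G(m)}{(\lambda^{-1}\log n)^{1/\kappa}}\to
\begin{cases}
1&\mbox{if }\kappa\le1,\\
\bigl(1-d^{-1/(\kappa-1)}\bigr)^{-(\kappa-1)/\kappa}&\mbox{if }\kappa>1.
\end{cases}
$$

(ii) If $\sigma$ has essential supremum $b<\infty$, then
$G(m)/\log\log n\to b/\log d$.
\end{corollary}

The last result gives the exact condition for the gap not to grow with $m$.

\begin{theorem}\label{th.tight}
For every $n\ge2$, the family $\{G(m),\,m\ge0\}$ is tight if and only if
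$\E\sigma<\infty$.
\end{theorem}

The corollaries and Theorem \ref{th.tight} are proved in Section \ref{proofs}.
If the variance is infinite and the tail is not regularly varying, we do not
claim matching bounds. We have not tried to optimise the threshold $n^3$.

The main tool comes from the work of Foss and Korshunov \cite{FK} on the
$GI/GI/s$ queue. They give every server a private input sequence, of which the
real system uses only a part. The total workload of a set of servers is then
bounded by that of {\it independent} single-server queues plus a light-tailed
remainder, and this controls an order statistic of the workloads. In Section
\ref{majorant} we build a majorant of this kind for the bins. The independent
queues absorb the large parts of the weights. The remainder is handled by a
version, for sets of bins, of the exponential potentials of \cite{PTW}.

The majorant locates the bulk of the loads up to a constant, during the whole
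past. The top loads may then be compared with two monotone systems, introduced
in Section \ref{comparison}. We study these through the area between their
empirical tail and a deterministic barrier. This is a discrete form of
Kruzhkov's entropy method for conservation laws \cite{Kr}.

\section{Comparison with systems in a moving frame.}\label{comparison}

In Sections \ref{comparison}--\ref{upper} we assume $\E\sigma=1$. The letter $C$
denotes constants that depend only on $B$ and $d$, and $n$ is large unless
stated otherwise. Put
$$
q=e^{-4},\quad k=\lfloor qn\rfloor,\quad \delta=(\log n)^{-2},\quad
J=\lceil(\log n)^4\rceil,\quad \Phi(x)=n(x^+/n)^d.
$$
The function $\Phi$ is convex and non-decreasing, and $n^2(1+\delta)^{-J}\to0$.
Let ball $j$ arrive at the $j$th point $t_j$ of an independent Poisson process
of rate $n$, and let $t_0=0$. Balls of rank at most $r$ arrive at rate
$\Phi(r)$.

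Take a speed $v>0$ and a vector $z$ with
$0=z_1=\cdots=z_k\ge z_{k+1}\ge\cdots\ge z_n$. Define an ordered vector $Z(t)$,
with $Z(0)=z$, by two rules.
\begin{itemize}
\item Between arrivals, each of $Z_1,\ldots,Z_k$ decreases at speed $v$ until it
reaches zero, and the other coordinates do not move.
\item At time $t_j$ we apply $S_{R_j,\sigma_j}$ and then reset $Z_r$ to $z_r$
for all $r>k$.
\end{itemize}
We use two such systems. The system $Z^+$ has $v=1-\delta$ and $z=0$. The system
$Z^-$ has $v=1+\delta$ and a vector $z$, specified in Section \ref{majorant},
such that
\begin{equation}\label{floor}
\frac1n\sum_{r=1}^n|z_r|\le C_0=C_0(B,d).
\end{equation}

\begin{lemma}\label{l.compare}
Let $\ell(t)=\ell_0+vt$, where $\ell_0$ may be random.

(i) If $v=1-\delta$ and $W_k(j)\le\ell(t)$ for all $0\le j\le m$ and
$t\in[t_j,t_{j+1})$, then $W_1(m)\le\ell(t_{m+1})+Z_1^+(t_{m+1}-)$.

(ii) If $v=1+\delta$ and $W_r(j)\ge\ell(t)+z_r$ for all $r$ and the same $j,t$,
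then $W_1(m)\ge\ell(t_{m+1})+Z_1^-(t_{m+1}-)$.
\end{lemma}

\begin{proof}
We check, path by path, that the coordinate-wise inequality $W-\ell\le Z^+$,
respectively $W-\ell\ge Z^-$, holds up to time $t_{m+1}-$. At time zero, and at
all times for the coordinates $r>k$, it follows from the hypothesis. For
$r\le k$ it is preserved at arrivals, because $S_{r,x}$ is monotone and commutes
with adding a constant to all coordinates. Between arrivals both sides fall at
speed $v$, except that $Z_r$ stops at zero. In case (i) this only helps. In case
(ii) we have $W_r-\ell\ge0$ by the hypothesis.
\end{proof}

The dynamics of $Z$ are monotone and $z$ is the smallest state. As in the
construction of Loynes \cite{Loynes}, drive the system by a marked Poisson
process on $(-\infty,0)$ and start it at time $-t$. Its state at time zero is
then non-decreasing in $t$. So $Z(t)$ increases stochastically with $t$.
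Starting just after the $(m+1)$th point to the left of the origin produces a
copy of $Z(t_{m+1}-)$. Hence, for every $t$,
\begin{equation}\label{loynes}
\inf_{s\ge0}\P\{Z_1(s)\le y\}\le\P\{Z_1(t_{m+1}-)\le y\}
\le\P\{Z_1(t)\le y\}+\P\{t_{m+1}<t\}.
\end{equation}

Let $N_t(u)=\#\{r:Z_r(t)>u\}$. For $u<0$ this is a deterministic number
$N(u)\ge k$. For $u\ge0$ we have $N_t(u)\le k$. If $N_t(u)<k$, a ball of weight
$x$ increases $N_t(u)$ by one exactly when its rank lies in $(N_t(u),N_t(u-x)]$.
This happens at rate
\begin{equation}\label{rate}
\E_\sigma\Phi(N_t(u-\sigma))-\Phi(N_t(u)),
\end{equation}
where $\E_\sigma$ denotes averaging over $\sigma$ only. Arrivals cause no other
changes of $N_t(u)$. Finally, for fixed $t$ and $y\ge0$, the process
\begin{equation}\label{K}
K(s)=N_s(y+v(t-s)),\qquad 0\le s\le t,
\end{equation}
starts from zero and is constant between arrivals. It is a counting process, and
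$\{Z_1(t)\le y\}=\{K(t)=0\}$.

\section{Auxiliary results.}\label{aux}

This section is deterministic. For a bounded measurable function $g$, put
$$
Tg(y)=\E g(y-\sigma_r)=\int_{-\infty}^yg(u)\overline B(y-u)\,du
=\E\int_{y-\sigma}^yg(u)\,du.
$$
The last expression shows that $Tg$ is Lipschitz and
\begin{equation}\label{derivative}
-(Tg)'(y)=\E g(y-\sigma)-g(y)\quad\mbox{for almost all }y.
\end{equation}
Equation (\ref{profile}) reads $\varphi=T\varphi^d$.

\begin{lemma}\label{l.exist}
A profile exists.
\end{lemma}

\begin{proof}
We use the standard method of sub- and supersolutions. For $\psi=1-\varphi$ the
equation is $\psi=Tf(\psi)$, where $f(x)=1-(1-x)^d$ is increasing and
$dx-d^2x^2\le f(x)\le dx$ on $[0,1]$. By the choice of $\theta$, the function
$\psi_0(y)=\min(1,e^{\theta y})$ satisfies $Tf(\psi_0)\le\psi_0$. So its
iterates decrease to a non-decreasing solution $\psi\le\psi_0$.

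Let $\rho=d\,\E e^{-2\theta\sigma_r}<1$, and take $a\ge1$ with
$(a+d)\rho\le a$. The function $w(y)=(e^{\theta y}-ae^{2\theta y})^+$ satisfies
$w\le\psi_0$ and $f(w(y))\ge de^{\theta y}-d(a+d)e^{2\theta y}$. Hence
$Tf(w)\ge w$, and so $\psi\ge w$. Thus $\psi(\infty)$ is a positive fixed point
of $f$, that is, $\psi(\infty)=1$. Finally, $\varphi=1-\psi$ is continuous, and
a smallest zero of $\varphi$ would contradict (\ref{profile}) because
$\sigma_r>0$. So $\varphi>0$.
\end{proof}

The next lemma shows that a small error in the speed costs only a small power of
the profile.

\begin{lemma}\label{l.perturb}
Let $f:\R\to[0,1]$ be measurable, with $0<f\le q$ on $[0,\infty)$. For real
$\eta$ put $f_\eta=f$ on $(-\infty,0)$ and $f_\eta=e^{-2\eta}f^{1-\eta}$ on
$[0,\infty)$. If $0<\eta\le1/2$ and $y\ge0$, then $f_{-\eta}\le f\le f_\eta$ and
\begin{align*}
Tf^d(y)\le f(y)&\quad\mbox{implies}\quad Tf_\eta^d(y)\le e^{-\eta/2}f_\eta(y),\\
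Tf^d(y)\ge f(y)&\quad\mbox{implies}\quad Tf_{-\eta}^d(y)\ge e^{\eta/2}f_{-\eta}(y).
\end{align*}
\end{lemma}

\begin{proof}
The first assertion follows from $q=e^{-4}$. Let $\chi=f(y-\sigma_r)^d/f(y)$.
For either sign of $\eta$,
$$
\frac{Tf_\eta^d(y)}{f_\eta(y)}
=e^{-2(d-1)\eta}\,\E\{\chi^{1-\eta};\sigma_r\le y\}
+(e^2f(y))^\eta\,\E\{\chi;\sigma_r>y\}.
$$
For $\eta>0$ both coefficients are at most $e^{-2\eta}$, and
$\chi^{1-\eta}\le\chi+\eta$. If $\E\chi\le1$, the ratio is therefore at most
$e^{-2\eta}(1+\eta)\le e^{-\eta/2}$. With $-\eta$ in place of $\eta$, both
coefficients are at least $e^{2\eta}$, and $\chi^{1+\eta}\ge\chi-\eta$. If
$\E\chi\ge1$, the ratio is at least $e^{2\eta}(1-\eta)\ge e^{\eta/2}$.
\end{proof}

From now on $\eta=4(d+2)\delta$. Since $\eta\log n\to0$, considering the cases
$x\ge n^{-2}$ and $x<n^{-2}$ separately gives
\begin{equation}\label{power}
\sup_{0\le x\le1}\bigl|e^{-nx^{1\pm\eta}}-e^{-nx}\bigr|\to0.
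\end{equation}
We now construct the barriers. Below, $N$ and $v$ refer to $Z^+$ or to $Z^-$
according to the sign.

\begin{lemma}\label{l.barrier}
There are non-increasing functions $\beta_\pm$ on $\R$ such that
$\beta_\pm(u)=N(u)\pm J$ for $u<0$ and
\begin{equation}\label{barrier}
\beta_\pm(y)=\min\bigl\{k\pm J,\ \pm2J+(1+\delta)^{\pm1}v^{-1}
T\Phi(\beta_\pm)(y)\bigr\},\qquad y\ge0.
\end{equation}
For some $C$ they have the following properties, uniformly in $y$.

(i) If $\varphi(y-C)<q$, then $y>0$,
$$
\beta_+(y)\le n\varphi(y-C)^{1-\eta}+3J,\qquad
v^{-1}T\Phi(\beta_++1)(y)\le n\varphi(y-C)^{1-\eta}+o(1).
$$

(ii) If $y\ge0$, then $v^{-1}T\Phi(\beta_--1)(y)\ge n\varphi(y+C)^{1+\eta}-o(1)$.
\end{lemma}

\begin{proof}
Put $\varepsilon_n=\Phi(8J/\delta)$; then $\varepsilon_n\to0$ because $d\ge2$.
Distinguishing the cases $4J\le\delta nx$ and $4J>\delta nx$, we get, for
$x\ge0$,
\begin{equation}\label{additive}
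\Phi(nx+4J)\le(1+\delta)^dnx^d+\varepsilon_n,\qquad
\Phi(nx-4J)\ge(1-\delta)^dnx^d-\varepsilon_n.
\end{equation}
By the choice of $\eta$, both $(1+\delta)^{d+1}/(1-\delta)$ and
$(1+\delta)^2/(1-\delta)^d$ are at most $e^{\eta/2}$.

(i) Let $f(u)=1$ for $u<0$ and $f(u)=\min(q,\varphi(u-C))$ for $u\ge0$. Take $C$
so large that $\varphi(1-C)\ge1/2$ and $de^{-\theta C}/\theta\le2^{-d}-q^d$. If
$\varphi(y-C)<q$, then $y>1$ and
\begin{align*}
Tf^d(y)-f(y)&=\int_{-\infty}^y\bigl(f(u)^d-\varphi(u-C)^d\bigr)\overline B(y-u)\,du\\
&\le\overline B(y)\int_{-\infty}^0de^{\theta(u-C)}\,du
-\overline B(y)\int_0^1(2^{-d}-q^d)\,du\le0.
\end{align*}
Let $\beta^0$ be equal to $n+J$ on $(-\infty,0)$ and to $nf_\eta+3J$ on
$[0,\infty)$. For the same $y$, Lemma \ref{l.perturb} and (\ref{additive}) give
\begin{equation}\label{super}
(1+\delta)v^{-1}T\Phi(\beta^0+1)(y)\le nf_\eta(y)+2\varepsilon_n.
\end{equation}
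For all other $y\ge0$ we have $\beta^0(y)\ge nq+3J\ge k+J$. So the right side of
(\ref{barrier}), evaluated at $\beta^0$, does not exceed $\beta^0$. The map
defined by (\ref{barrier}), with the values on $(-\infty,0)$ kept fixed, is
monotone and preserves the class of non-increasing functions. Hence the iterates
of $\beta^0$ decrease to a solution $\beta_+\le\beta^0$, and (i) follows from
(\ref{super}).

(ii) Let $f(u)=N(u)/n$ for $u<0$ and $f(u)=\varphi(u+C)$ for $u\ge0$. Put
$L=2dC_0$ and take $C$ such that $\varphi(C-L)\le q/2$. We claim that
\begin{equation}\label{partial}
\int_w^0\bigl(f(u)^d-\varphi(u+C)^d\bigr)\,du\ge0\quad\mbox{for all }w<0.
\end{equation}
On $[-L,0)$ the integrand is non-negative, since $f\ge k/n\ge q/2$ there. If
$w<-L$, then $\int_w^0(1-\varphi(u+C)^d)\,du\ge L/2$, while
$\int_w^0(1-f(u)^d)\,du\le dC_0=L/2$ by (\ref{floor}). This proves
(\ref{partial}).

The function $u\mapsto\overline B(y-u)$ is non-negative and non-decreasing, so
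(\ref{partial}) implies $Tf^d(y)\ge f(y)$ for all $y\ge0$. Let $\beta^0$ be
equal to $N-J$ on $(-\infty,0)$ and to $nf_{-\eta}-3J\le k-J$ on $[0,\infty)$.
By Lemma \ref{l.perturb} and (\ref{additive}),
$$
(1+\delta)^{-1}v^{-1}T\Phi(\beta^0-1)(y)\ge nf_{-\eta}(y)-\varepsilon_n,
\qquad y\ge0.
$$
So the iterates of $\beta^0$ increase to a solution $\beta_-\ge\beta^0$, and
(ii) follows.
\end{proof}

Both barriers are Lipschitz on $[0,\infty)$. By (\ref{derivative}), for almost
all $u>0$ with $\beta_\pm(u)<k\pm J$,
\begin{equation}\label{ode}
\E\Phi(\beta_\pm(u-\sigma))-\Phi(\beta_\pm(u))
=(1+\delta)^{\mp1}v\,|\beta_\pm'(u)|.
\end{equation}

\section{Majorant by independent queues.}\label{majorant}

Up to and including Lemma \ref{l.sets}, $n\ge2$ is arbitrary. Let
$\varepsilon=1/(200d)$. Choose $H$, and then $\alpha\in(0,1]$, such that
\begin{gather*}
\overline B(H)\le1/(4d),\qquad 2d\,\E(\sigma-H)^+\le\varepsilon^4,\\
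\E e^{\alpha\min(\sigma,H)}-1\le\alpha(1+\varepsilon),\qquad
1-\E e^{-\alpha\sigma}\ge\alpha(1-\varepsilon).
\end{gather*}
We call $(\sigma_j-H)^+$ the {\it excess} of ball $j$, and denote by $i_j$ the
bin that receives this ball.

Following \cite{FK}, we give every bin a private input. Let $\xi_{j,i}$,
$j\in{\mathbb Z}$, $i\le n$, be independent, each being the sum of a Poisson
number, with mean $2d/n$, of independent copies of $(\sigma-H)^+$. The array can
be coupled with the allocation so that
\begin{equation}\label{coupling}
(\sigma_j-H)^+\le\xi_{j,i_j}\quad\mbox{for all }j\ge1.
\end{equation}
Indeed, given the past, the probability that ball $j$ brings to bin $i$ an
excess in a set $E\subset(0,\infty)$ is at most $(d/n)\P\{\sigma-H\in E\}$. The
probability that row $j$ of the array has exactly one non-zero summand, that it
belongs to $\xi_{j,i}$ and that it lies in $E$ equals
$(2d/n)e^{-2d\overline B(H)}\P\{\sigma-H\in E\}$, which is not smaller. These
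events are disjoint for different $i$. So we may generate ball $j$ and row $j$
together, each with its correct distribution given all earlier balls and rows,
in such a way that (\ref{coupling}) holds.

Let $U_i(j)$ be the stationary solution of the Lindley recursion
$$
U_i(j)=(U_i(j-1)+\xi_{j,i}-\varepsilon/n)^+.
$$
The $n$ sequences $U_i$ are independent. Each $U_i(j)$ is a supremum, over a
grid, of a compound Poisson process with drift. It is therefore stochastically
smaller than the stationary workload $U^*$ of the $M/G/1$ queue with arrival
rate $2d$, job size $(\sigma-H)^+$ and speed $\varepsilon$. The distribution of
$U^*$ does not depend on $n$. By the Pollaczek--Khinchine formula,
$\P\{U^*>0\}\le\varepsilon^3$, and $\E U^*<\infty$ if $\E\sigma^2<\infty$.

Put $\Delta_i(0)=0$,
$$
\Delta_i(j)=\bigl(\Delta_i(j-1)+(\sigma_j-H)^+\I\{i_j=i\}-\varepsilon/n\bigr)^+,
\qquad Y_i(j)=V_i(j)-\Delta_i(j).
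$$
By (\ref{coupling}), $\Delta_i\le U_i$. Therefore,
\begin{equation}\label{VY}
Y_i\le V_i\le Y_i+U_i,\qquad
Y_i(j)-Y_i(j-1)\le\min(\sigma_j,H)\I\{i_j=i\}+\varepsilon/n.
\end{equation}
Call time $j$ {\it bad} if more than $\varepsilon n$ of the $U_i(j)$ are
positive, and let $\chi_j$ be the indicator of this event. The sequence $\chi_j$
is stationary and ergodic. By the inequalities of Markov and Chebyshev, and by
independence,
\begin{equation}\label{bad}
\E\chi_j\le\min(\varepsilon^2,C/n).
\end{equation}

We need a level $c$ that follows the median, and a correction $\Lambda$ for the
bad times. Call time $j$ {\it fast} if more than half of the loads $V_i(j)$
exceed $c(j)$, and {\it slow} otherwise. Put $a_j=5/4$ in the first case and
$a_j=3/4$ in the second. Let $c(0)=\Lambda(0)=0$ and
$$
c(j+1)=c(j)+\frac{a_j}n,\qquad
\Lambda(j+1)=\Bigl(\Lambda(j)+\frac{2d\chi_j-1/20}n\Bigr)^+.
$$

\begin{lemma}\label{l.sets}
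For all $j\ge0$, $1\le s\le n$ and $x\ge0$, each of the events
$$
\{Y_i(j)>c(j)+\Lambda(j)+x\mbox{ for at least $s$ bins}\},\qquad
\{V_i(j)<c(j)-x\mbox{ for at least $s$ bins}\}
$$
has probability at most $(e^{6-\alpha x}n/s)^s$.
\end{lemma}

\begin{proof}
Summing over all sets $I$ of $s$ bins, define
$$
P_s=\sum_{|I|=s}\exp\Bigl\{\alpha\sum_{i\in I}(Y_i-c-\Lambda)\Bigr\},\qquad
Q_s=\sum_{|I|=s}\exp\Bigl\{\alpha\sum_{i\in I}(c-V_i)\Bigr\},
$$
with $P_0=Q_0=1$. Condition on the history up to time $j$, and write $\E_j$ for
the conditional expectation. Quantities without an argument refer to time $j$.
Let $l_1,\ldots,l_d$ be the bins sampled by the next ball, and $l$ the chosen
one.

Let $w_i$ be the sum of the terms of $P_s$ with $I\ni i$. Then
$\sum_iw_i=sP_s$. Also, $Y_i\le Y_{i'}$ implies $w_i\le w_{i'}$, and $Y_i\le c$
implies $w_i\le P_{s-1}$. If $U_{l_1}=0$, then
$Y_l\le V_l\le V_{l_1}=Y_{l_1}$. Hence, in all cases,
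$$
w_l\le w_{l_1}+\I\{U_{l_1}>0\}(w_{l_2}+\cdots+w_{l_d}).
$$
If $V_{l_2}\le c$, then $Y_l\le c$ and $w_l\le P_{s-1}$. Consequently,
$$
w_l\le P_{s-1}+w_{l_1}\I\{V_{l_2}>c\}+\I\{U_{l_1}>0\}(w_{l_2}+\cdots+w_{l_d}).
$$
It follows that $\E_jw_l\le P_{s-1}+\kappa sP_s/n$. Here $\kappa=d$ if $j$ is
bad; otherwise $\kappa=1+d\varepsilon$ if $j$ is fast and
$\kappa=1/2+d\varepsilon$ if $j$ is slow. By (\ref{VY}),
$$
\E_jP_s(j+1)\le\exp\Bigl\{\frac{\alpha s}n
\Bigl(\varepsilon+\frac1{20}-a_j-2d\chi_j\Bigr)\Bigr\}
\bigl(P_s+\alpha(1+\varepsilon)\E_jw_l\bigr).
$$
In each of the three cases,
$\varepsilon+1/20-a_j-2d\chi_j+(1+\varepsilon)\kappa\le-1/8$. Thus
\begin{equation}\label{drift}
\E_jP_s(j+1)\le e^{-\alpha s/(8n)}P_s+4\alpha P_{s-1}.
\end{equation}

Now let $w_i$ be the sum of the terms of $Q_s$ with $I\ni i$. A smaller load
gives a larger $w_i$, and $V_i>c$ implies $w_i\le Q_{s-1}$. So
$$
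w_l\ge\max(w_{l_1},w_{l_2})\ge w_{l_1}+\I\{V_{l_1}>c\}(w_{l_2}-Q_{s-1}).
$$
Hence $\E_jw_l\ge\kappa sQ_s/n-Q_{s-1}$, where now $\kappa=3/2$ if $j$ is fast
and $\kappa=1$ if $j$ is slow. We have
$\E_jQ_s(j+1)\le e^{\alpha sa_j/n}(Q_s-\alpha(1-\varepsilon)\E_jw_l)$ and
$a_j-(1-\varepsilon)\kappa\le-1/8$. Since $e^{5/4}<4$, inequality (\ref{drift})
holds for $Q$ as well.

We have $e^{-\alpha s/(8n)}\le1-\alpha s/(16n)$ and
$P_s(0)=Q_s(0)\le n^s/s!$. Induction on $j$ shows that $\E P_s(j)$ and
$\E Q_s(j)$ never exceed $(64n)^s/s!\le(e^6n/s)^s$. It remains to apply Markov's
inequality.
\end{proof}

We can now complete the definition of $Z^-$. Put
$$
h_s=\frac1\alpha\Bigl(\log\frac ns+\frac{4\log n}s\Bigr),\qquad
z_r=-h_{n+1-r}\quad\mbox{for }r>k.
$$
The $h_s$ are positive and decreasing, and $h_1+\cdots+h_n\le Cn$. So
(\ref{floor}) holds. Let $\widehat U(j)$ be the average of
$U_1(j),\ldots,U_n(j)$.

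\begin{lemma}\label{l.sandwich}
Let $\E\sigma^p<\infty$ for some $p\in(1,2]$. Then, with probability $1-o(1)$
uniformly in $m$,
$$
Z_1^-(t_{m+1}-)-\widehat U(m)-C\le G(m)\le Z_1^+(t_{m+1}-)+C.
$$
\end{lemma}

\begin{proof}
We use two classical inequalities. The first is the maximal ergodic inequality:
for a stationary sequence $\zeta_l\ge0$,
\begin{equation}\label{maximal}
\P\{\zeta_1+\cdots+\zeta_l>xl\mbox{ for some }l\}\le\E\zeta_1/x.
\end{equation}
The second is the inequality $\E|\sum X_i|^p\le2\sum\E|X_i|^p$ for independent
centred random variables \cite{BE}. Put $\delta_0=(\log n)^{-3}$ and
$\omega_j=1+\delta_0(m-j)/n$. The estimates in Steps 1--3 hold simultaneously
for all $0\le j\le m$, outside an event whose probability is $o(1)$ uniformly in
$m$.

{\it Step 1.} Extend the weights to negative indices and cut them into blocks of
$n$, going backwards from $m$. Let $\zeta_l$ be the absolute difference between
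one and the average weight in the $l$th block. Then
$\E\zeta_l\le Cn^{1/p-1}=o(\delta_0)$. Apply (\ref{maximal}) with $x=\delta_0$,
and use the monotonicity of $A$ inside a block. The interarrival times are
treated in the same way. We obtain
\begin{equation}\label{clock}
\Bigl|A(m)-A(j)-\frac{m-j}n\Bigr|+\Bigl|t_{m+1}-t-\frac{m-j}n\Bigr|
\le C\omega_j,\qquad t\in[t_j,t_{j+1}).
\end{equation}
The increments of $U_1,\ldots,U_n$ over a block are independent. Each is bounded
in absolute value by $\varepsilon$ plus a compound Poisson variable whose
distribution does not depend on $n$ and has a finite $p$th moment. Each has mean
zero, being an integrable difference of two identically distributed variables.
So the same argument applies to $\widehat U$. Since $\widehat U$ falls by at
most $\varepsilon$ inside a block,
\begin{equation}\label{Uhat}
\widehat U(j)\le\widehat U(m)+\omega_j.
\end{equation}

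{\it Step 2.} By (\ref{bad}) and (\ref{maximal}), we may assume that
$\chi_j+\cdots+\chi_m\le\delta_0(m-j+1)$ for all $j\le m$. In particular, $m$ is
not bad. Then
$$
\Lambda(j)\le\max_{j'\le j}\frac{2d\delta_0(m-j'+1)-(j-j')/20}n\le2d\omega_j.
$$
If more than $\varepsilon n$ of the $U_i(j)$ exceed $x$, then a run of at least
$nx/\varepsilon$ bad times starts at $j$, and it ends before $m$. This is
impossible for $x=\omega_j$. So at most $\varepsilon n$ of the $U_i(j)$ exceed
$\omega_j$.

{\it Step 3.} Apply Lemma \ref{l.sets} with $x=6/\alpha+h_s+\delta_0(m-j)/n$.
The resulting probabilities are at most $n^{-4}e^{-\alpha\delta_0(m-j)/n}$, and
their sum over $s$ and $j$ is $o(1)$. Let $Y_{(s)}$ be the $s$th largest of the
$Y_i$. Then, for all $s$,
\begin{equation}\label{envelope}
Y_{(s)}(j)\le c(j)+h_s+C\omega_j,\qquad W_{n+1-s}(j)\ge c(j)-h_s-C\omega_j.
\end{equation}

{\it Step 4.} Averaging (\ref{envelope}) over $s$ and using (\ref{VY}) and
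(\ref{Uhat}), we get
$$
c(j)-C\omega_j\le A(j)\le c(j)+\widehat U(m)+C\omega_j.
$$
Since $\lceil k/2\rceil+\varepsilon n\le k$, Step 2 and (\ref{VY}) give
$W_k(j)\le Y_{(\lceil k/2\rceil)}(j)+\omega_j$. Also, $h_s\le C$ for $s\ge k/2$.
Therefore, for all $r$,
$$
W_k(j)\le A(j)+C\omega_j,\qquad W_r(j)\ge A(j)-\widehat U(m)+z_r-C\omega_j.
$$
Now use (\ref{clock}) and $\delta_0=o(\delta)$. For $t\in[t_j,t_{j+1})$,
\begin{align*}
W_k(j)&\le A(m)+C-(1-\delta)(t_{m+1}-t),\\
W_r(j)&\ge A(m)-\widehat U(m)-C-(1+\delta)(t_{m+1}-t)+z_r.
\end{align*}
These are the hypotheses of Lemma \ref{l.compare}, and the result follows.
\end{proof}

\section{Lower bound.}\label{lower}

In this section $Z=Z^-$, $\beta=\beta_-$ and $v=1+\delta$. By (\ref{barrier}),
$\beta\ge-2J$. Since $\Phi(x)\le qx^+$ for $x\le k$,
\begin{equation}\label{renewal}
\beta(y)+2J\le n\overline B_r(y)+q\,\E\{\beta(y-\sigma_r)^+;\sigma_r\le y\},
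\qquad y\ge0.
\end{equation}
Letting $y\to\infty$, we see that $\beta(\infty)=-2J$. So
$F_*=\int_0^\infty(\beta(u)+J)^+du$ is finite. Choose $\tau=\tau_n\ge1$ such
that
\begin{equation}\label{tau}
F_*/(\tau\delta)\to0,\qquad n\overline B_r(\tau)\to0.
\end{equation}
If $\E\sigma^2<\infty$, then $\E\sigma_r<\infty$, and integration of
(\ref{renewal}) over finite intervals gives $F_*\le n\E\sigma_r/(1-q)$. In this
case we take $\tau=n^{3/2}$.

\begin{lemma}\label{l.low}
Uniformly in $t\ge\tau$, $\P\{N_t(u)<\beta(u)-1\mbox{ for some }u\}=o(1)$.
\end{lemma}

\begin{proof}
For $0\le j\le J$ put
$$
L_j(t)=\int_0^\infty\I\{N_t(u)<\beta(u)+j\}\,|\beta'(u)|\,du\le n,\qquad
I_j=\frac1\tau\int_0^\tau\E L_j(t)\,dt.
$$
Fix $j\ge1$ and let $b=\beta+j$. Then $b\le N$ on $(-\infty,0)$, $b\le k$ on
$[0,\infty)$, and $b(\infty)<0$. With the notation
$\langle x\rangle=\min(x^+,1)$, consider the area
$$
F(t)=\int_0^\infty(b(u)-N_t(u))^+du
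=F(0)-\sum_{r\le k}\int_0^{Z_r(t)}\langle b(u)-r+1\rangle\,du.
$$
Between arrivals it grows at a rate not exceeding
$$
v\sum_{r\le k}\langle b(Z_r)-r+1\rangle
=v\sum_{r\le k}\int_{Z_r}^\infty\I\{r-1<b(u)\le r\}\,|b'(u)|\,du=vL_j(t).
$$
By (\ref{rate}), arrivals reduce it at the mean rate
\begin{equation}\label{reduce}
\int_0^\infty\langle b(u)-N_t(u)\rangle\,
\E_\sigma\bigl[\Phi(N_t(u-\sigma))-\Phi(N_t(u))\bigr]\,du.
\end{equation}

Put $D=(\Phi(b)-\Phi(N_t))^+$. Write $N,b,D$ for the values at $u$, and
$\widetilde N,\widetilde b,\widetilde D$ for the values at $u-\sigma$. Then
$\widetilde N\ge N$ are integers and $\widetilde b\ge b$. We claim that
\begin{equation}\label{entropy.low}
\langle b-N\rangle\bigl(\Phi(\widetilde N)-\Phi(N)\bigr)\ge
D-\widetilde D+\I\{N\le b-1\}\bigl(\Phi(\widetilde b)-\Phi(b)\bigr).
\end{equation}
If $N\ge b$, then $D=0$ and the claim is clear. If $N\le b-1$, it reduces to
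$\widetilde D\ge\Phi(\widetilde b)-\Phi(\widetilde N)$. Let $b-1<N<b$. If
$\widetilde N=N$, then $\widetilde D\ge D$. If $\widetilde N\ge N+1$, the left
side is at least $\Phi(b)-\Phi(N)=D$, by convexity. This proves
(\ref{entropy.low}).

The function $D$ vanishes on $(-\infty,0)$ and has bounded support. Hence
$D-\widetilde D$ integrates to zero over $u>0$, for every value of $\sigma$. By
convexity and (\ref{ode}),
$\E_\sigma\Phi(\widetilde b)-\Phi(b)\ge(1+\delta)v|\beta'(u)|$ almost
everywhere; where $\beta=k-J$ the right side is zero. So (\ref{reduce}) is at
least $(1+\delta)vL_{j-1}(t)$, and
$$
0\le\E F(\tau)\le F_*+v\tau\bigl(I_j-(1+\delta)I_{j-1}\bigr).
$$
Iterating over $j$, we obtain $I_0\le n(1+\delta)^{-J}+F_*/(\tau\delta)=o(1)$.

Suppose that $N_t(u)<\beta(u)-1$ for some $u$; necessarily $u\ge0$. Then
$N_t<\beta$ on an interval to the right of $u$ over which $\beta$ falls by one,
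and so $L_0(t)\ge1$. The probability of the event in the lemma does not increase
with $t$. For $t\ge\tau$ it is therefore at most $I_0$.
\end{proof}

\begin{proof}[Proof of the right inequality in Theorem \ref{th.main}]
Fix $y\ge0$ and let $g(u)=\Phi(\beta(u)-1)\I\{u<y\}\le n$. Consider the process
(\ref{K}) with $t=2\tau$, and put $\pi(s)=\P\{K(s)=0\}$. If $K(s)=0$ and
$N_s\ge\beta-1$ everywhere, then by (\ref{rate}) the intensity of $K$ is at
least
$$
a(s)=\E g(y+v(2\tau-s)-\sigma).
$$
Let $\gamma_n=o(1)$ be the bound of Lemma \ref{l.low}. Then
$\pi'\le-a(\pi-\gamma_n)$ almost everywhere on $[\tau,2\tau]$, and hence
$\pi(2\tau)\le\gamma_n+\exp\{-\int_\tau^{2\tau}a(s)\,ds\}$. By
(\ref{derivative}),
$$
\int_\tau^{2\tau}a(s)\,ds=\frac{Tg(y)-Tg(y+v\tau)}v
\ge v^{-1}T\Phi(\beta-1)(y)-n\overline B_r(\tau).
$$
Now Lemma \ref{l.barrier}(ii), (\ref{tau}) and (\ref{power}) give
$\P\{Z_1(2\tau)\le y\}\le e^{-n\varphi(y+C)}+o(1)$, uniformly in $y\ge0$. For
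$y<0$ this is trivial.

If $m\ge3n\tau$, then $\P\{t_{m+1}<2\tau\}=o(1)$. By (\ref{loynes}) and Lemma
\ref{l.sandwich}, whenever $\E\sigma^p<\infty$ for some $p>1$,
\begin{equation}\label{low.general}
\P\{G(m)+\widehat U(m)\le y\}\le e^{-n\varphi(y+C)}+o(1),
\end{equation}
uniformly in $y$ and $m\ge3n\tau_n$. If $\E\sigma^2<\infty$, then
$3n\tau_n\le n^3$, and $\P\{\widehat U(m)>\E U^*+1\}\to0$ by the law of large
numbers. This completes the proof.
\end{proof}

\section{Upper bound.}\label{upper}

In this section $Z=Z^+$, $\beta=\beta_+$ and $v=1-\delta$. By (\ref{barrier}),
$\beta\ge2J$ and $\beta(0)=k+J$. Let $y_0$ be the largest $y\ge0$ with
$\beta(y)=k+J$; it is finite by Lemma \ref{l.barrier}(i). Let $E_t$ be the event
that $N_t(u)>\beta(u)+1$ for some $u$.

\begin{lemma}\label{l.up}
For every $\tau>0$, $\tau^{-1}\int_0^\tau\P\{E_t\}\,dt\le n(1+\delta)^{-J}$.
\end{lemma}

\begin{proof}
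For $0\le j\le J$ put
$$
L_j(t)=\int_0^\infty\I\{N_t(u)>\beta(u)-j\}\,|\beta'(u)|\,du\le n,\qquad
I_j=\frac1\tau\int_0^\tau\E L_j(t)\,dt.
$$
Fix $j<J$ and let $b=\beta-j$. Then $b>0$, $b\ge n$ on $(-\infty,0)$, and
$b\ge k$ on $[0,y_0]$. The area
$$
F(t)=\int_0^\infty(N_t(u)-b(u))^+du
=\sum_{r\le k}\int_0^{Z_r(t)}\langle r-b(u)\rangle\,du
$$
starts from zero. Between arrivals it falls at the rate
$$
v\sum_{r\le k}\langle r-b(Z_r)\rangle
=v\sum_{r\le k}\int_0^{Z_r}\I\{r-1\le b(u)<r\}\,|b'(u)|\,du=vL_j(t).
$$
Levels $u\le y_0$ never contribute to $F$. By (\ref{rate}), arrivals increase
$F$ at a mean rate not exceeding
\begin{equation}\label{increase}
\int_{y_0}^\infty\langle N_t(u)+1-b(u)\rangle\,
\E_\sigma\bigl[\Phi(N_t(u-\sigma))-\Phi(N_t(u))\bigr]\,du.
\end{equation}

Now put $D=(\Phi(N_t)-\Phi(b))^+$. In the notation of (\ref{entropy.low}),
$$
\langle N+1-b\rangle\bigl(\Phi(\widetilde N)-\Phi(N)\bigr)\le
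\widetilde D-D+\I\{N>b-1\}\bigl(\Phi(\widetilde b)-\Phi(b)\bigr).
$$
Indeed, for $N\ge b$ this reduces to
$\widetilde D\ge\Phi(\widetilde N)-\Phi(\widetilde b)$. For $N<b$ we have $D=0$,
and the left side vanishes unless $N>b-1$ and $\widetilde N\ge N+1$. In that
case put $x=N+1-b\in(0,1)$. By convexity,
$\Phi(b)\le x\Phi(N)+(1-x)\Phi(\widetilde N)$. So the left side is at most
$\Phi(\widetilde N)-\Phi(b)$, which does not exceed the right side.

The function $D$ vanishes on $(-\infty,y_0]$ and beyond $Z_1(t)$. Hence
$\widetilde D-D$ integrates to zero over $u>y_0$. By convexity and (\ref{ode}),
$\E_\sigma\Phi(\widetilde b)-\Phi(b)\le v|\beta'(u)|/(1+\delta)$ for almost all
$u>y_0$. So (\ref{increase}) is at most $vL_{j+1}(t)/(1+\delta)$. From
$\E F(\tau)\ge0$ we get $I_j\le I_{j+1}/(1+\delta)$, and therefore
$I_0\le n(1+\delta)^{-J}$.

If $N_t(u)>\beta(u)+1$, then $u\ge0$ and $\beta(u)+1<k\le\beta(0)$. So
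$N_t>\beta$ on an interval in $[0,u]$ over which $\beta$ falls by one. Thus
$L_0(t)\ge1$ on $E_t$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of the left inequality in Theorem \ref{th.main}]
By (\ref{loynes}) and Lemma \ref{l.sandwich}, it is enough to show that,
uniformly in $y$,
\begin{equation}\label{goal}
\inf_{t\ge0}\P\{Z_1(t)\le y\}\ge e^{-n\varphi(y-C)}-o(1),
\end{equation}
with $C$ from Lemma \ref{l.barrier}. We may assume $n\varphi(y-C)\le\log n$,
since otherwise the exponential is at most $1/n$. Then Lemma \ref{l.barrier}(i)
applies and gives $y>0$ and $\beta(y)+1\le4J$. So the function
$g=(\Phi(\beta+1)-\Phi(4J))^+$ vanishes on $[y,\infty)$.

Call a ball arriving at time $s$ {\it exceptional} if its rank is at most $4J$,
or if the state just before its arrival satisfies the condition defining $E_s$.
Consider the processes (\ref{K}) for different $t$. A ball of weight $x$ causes
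a jump of $K$ only for $t$ in an interval of length $x/v$. The weight of a ball
has mean one and does not depend on whether the ball is exceptional. So the mean
number of jumps of $K$ caused by exceptional balls, averaged over
$t\in[0,\tau]$, is at most
$$
\frac1v\Bigl(\Phi(4J)+\frac n\tau\int_0^\tau\P\{E_s\}\,ds\Bigr).
$$
By Lemma \ref{l.up}, this is $o(1)$ uniformly in $\tau$ and $y$.

The other balls cause jumps of $K$ with intensity at most
$\E g(y+v(t-s)-\sigma)$ at time $s$. This bound is deterministic. By
(\ref{derivative}) and Lemma \ref{l.barrier}(i), its integral over $[0,t]$ is at
most
$$
v^{-1}Tg(y)\le n\varphi(y-C)^{1-\eta}+o(1).
$$
In view of (\ref{power}), the probability that there is no such jump is at least
$e^{-n\varphi(y-C)}-o(1)$. Hence
$$
\frac1\tau\int_0^\tau\P\{Z_1(t)\le y\}\,dt\ge e^{-n\varphi(y-C)}-o(1).
$$
The integrand does not increase with $t$. Letting $\tau\to\infty$ gives
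(\ref{goal}).
\end{proof}

\section{Tightness and particular distributions: proofs of Theorem
\ref{th.tight} and the corollaries.}\label{proofs}

\begin{proof}[Proof of Theorem \ref{th.tight}]
Let $\E\sigma=1$. By (\ref{VY}),
$$
G\le\max_iU_i+\Lambda+\max_i(Y_i-c-\Lambda)+\max_i(c-V_i).
$$
The first term is stationary. The last two have tails bounded uniformly in $m$,
by Lemma \ref{l.sets} with $s=1$. The sequence $\Lambda$ satisfies a Lindley
recursion with stationary ergodic increments, whose mean is negative by
(\ref{bad}). So it is tight too \cite{Loynes}.

Now let $\E\sigma=\infty$. Give each bin its own sequence of independent
weights, which it uses in order; this does not change the distribution of the
process. Let $\Sigma_i(j)$, $j\ge0$, be the partial sums for bin $i$, and let
$\mu$ be the renewal measure of $B$. Fix $x>0$. By Blackwell's theorem for
infinite mean, $\mu[u-x,u+x]$ is bounded in $u$ and tends to zero as
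$u\to\infty$.

Suppose that $m<M$ and $W_1(m)-W_n(m)\le x$. Ball $m+1$ goes to some bin $i$
that holds $j<M$ balls, and every other bin has a partial sum within $x$ of
$\Sigma_i(j)$. Different $m$ give different pairs $(i,j)$. Since the sequences
are independent,
$$
\sum_{m<M}\P\{W_1(m)-W_n(m)\le x\}\le
n\sum_{j<M}\E\,\mu[\Sigma_1(j)-x,\Sigma_1(j)+x]=o(M)
$$
as $M\to\infty$. Since $G\ge(W_1-W_n)/n$, the family $\{G(m)\}$ is not tight.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.heavy}]
In both parts $B_r$ is subexponential. We use the following standard
consequences, see \cite[Chapters 3 and 5]{FKZ}.
\begin{itemize}
\item[(a)] $\overline B_r(y+x)\sim\overline B_r(y)$ for every fixed $x$.
\item[(b)] $\sum_j\rho^j\,\overline{B_r^{*j}}(y)=O(\overline B_r(y))$ for
$0<\rho<1$.
\item[(c)] If $M$ is independent of $\sigma_r$ and
$\P\{M>y\}=o(\overline B_r(y))$, then $\P\{\sigma_r+M>y\}\sim\overline B_r(y)$.
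\item[(d)] $\P\{U^*>y\}=O(\overline B_r(y))$.
\end{itemize}
Take $y_1$ with $\rho=\varphi(y_1)^{d-1}<1$. By (\ref{profile}), for $y\ge0$,
$$
\varphi(y_1+y)\le\overline B_r(y)+\rho\,\E\{\varphi(y_1+y-\sigma_r);\sigma_r\le y\}.
$$
Iterating and using (a) and (b), we get $\varphi(y)=O(\overline B_r(y))$. Then
$\varphi(y)^d=o(\overline B_r(y))$, and (\ref{profile}) together with (c) gives
$\varphi(y)\sim\overline B_r(y)$. Part (i) now follows from Theorem
\ref{th.main} and (a).

In part (ii), $\E\sigma^p<\infty$ for some $p>1$, and $\overline B_r$ is
regularly varying with index $1-\gamma$ by Karamata's theorem. So
$n\varphi(xb_n\pm C)\to x^{1-\gamma}$. In view of the left inequality in
(\ref{main}) and of (\ref{low.general}), it remains to show that
$\widehat U(m)/b_n\to0$ in probability. For every $L$,
$$
\widehat U\le L+\frac{\#\{i:U_i>L\}}n\,\max_iU_i.
$$
By (d), $\max_iU_i/b_n$ is bounded in probability. The fraction in front of the
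maximum has mean at most $\P\{U^*>L\}$, which is arbitrarily small.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.light}]
By Theorem \ref{th.main}, it suffices to find the asymptotics of
$\log\varphi$ in case (i) and of $\log\log(1/\varphi)$ in case (ii). From
(\ref{profile}), for $x\ge0$,
\begin{equation}\label{step}
\overline B_r(x)\varphi(y)^d\le\varphi(y+x)\le\varphi(y)^d+\overline B_r(x).
\end{equation}
In case (ii), iterate the right inequality with $x=b$ and the left one with a
fixed $x<b$. Letting $x\uparrow b$, we obtain
$\log\log(1/\varphi(y))\sim y\log d/b$, as required.

In case (i), we also have $-\log\overline B_r(x)\sim\lambda x^\kappa$. Let $a_-$
and $a_+$ be the lower and upper limits of
$-\log\varphi(y)/(\lambda y^\kappa)$. The left inequality in (\ref{step}) with
$y=0$ gives $a_+\le1$. To see that $a_->0$, put $p_j=2^{-1-d^j}$, so that
$2p_j^d\le p_{j+1}$. Take $x_j=O(d^{j/\kappa})$ with
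$\overline B_r(x_j)\le p_j^d$, and $u$ with $\varphi(u)\le p_0$. By
(\ref{step}), $\varphi(u+x_0+\cdots+x_{j-1})\le p_j$. The argument of $\varphi$
here is $O(d^{j/\kappa})$, so indeed $a_->0$.

Let $g(a)=\min_{0\le t\le1}(dat^\kappa+(1-t)^\kappa)$. The bound
$\varphi(y)\ge\varphi(ty)^d\,\overline B_r((1-t)y)$ gives $a_+\le g(a_+)$. For
every integer $l\ge1$, equation (\ref{profile}) implies
$$
\varphi(y)\le\overline B_r(y)+\sum_{i=0}^{l-1}
\overline B_r(iy/l)\,\varphi\bigl((l-i-1)y/l\bigr)^d.
$$
Letting $y\to\infty$ and then $l\to\infty$, we get $a_-\ge g(a_-)$.

For $\kappa\le1$ we have $g(a)=\min(1,da)$. For $\kappa>1$ we have
$g(a)=(1+(da)^{-1/(\kappa-1)})^{1-\kappa}$. In both cases $g(a)>a$ for
$0<a<a_*$ and $g(a)<a$ for $a>a_*$, where $a_*=1$ if $\kappa\le1$ and
$a_*=(1-d^{-1/(\kappa-1)})^{\kappa-1}$ if $\kappa>1$. Hence $a_-=a_+=a_*$, and
$G(m)/(\lambda^{-1}\log n)^{1/\kappa}\to a_*^{-1/\kappa}$ in probability.
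\end{proof}

\begin{thebibliography}{99}

\bibitem{ABKU}
Y. Azar, A. Z. Broder, A. R. Karlin and E. Upfal. Balanced allocations.
{\it SIAM J. Comput.} {\bf 29} (1999), 180--200.

\bibitem{BE}
B. von Bahr and C.-G. Esseen. Inequalities for the $r$th absolute moment of a
sum of random variables, $1\le r\le2$. {\it Ann. Math. Statist.} {\bf 36}
(1965), 299--303.

\bibitem{BCSV}
P. Berenbrink, A. Czumaj, A. Steger and B. V\"ocking. Balanced allocations: the
heavily loaded case. {\it SIAM J. Comput.} {\bf 35} (2006), 1350--1385.

\bibitem{FK}
S. Foss and D. Korshunov. On large delays in multi-server queues with heavy
tails. {\it Math. Oper. Res.} {\bf 37} (2012), 201--218. arXiv:1104.3192.

\bibitem{FKZ}
S. Foss, D. Korshunov and S. Zachary. {\it An Introduction to Heavy-Tailed and
Subexponential Distributions.} Springer, New York, 2011.

\bibitem{GSS}
A. G. Greenberg, S. Shenker and A. L. Stolyar. Asynchronous updates in large
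parallel systems. {\it Proc. ACM SIGMETRICS}, 1996.

\bibitem{Kr}
S. N. Kruzhkov. First order quasilinear equations in several independent
variables. {\it Math. USSR Sbornik} {\bf 10} (1970), 217--243.

\bibitem{Loynes}
R. M. Loynes. The stability of a queue with non-independent inter-arrival and
service times. {\it Proc. Cambridge Philos. Soc.} {\bf 58} (1962), 497--520.

\bibitem{PTW}
Y. Peres, K. Talwar and U. Wieder. Graphical balanced allocations and the
$(1+\beta)$-choice process. {\it Random Structures Algorithms} {\bf 47} (2015),
760--775.

\bibitem{St1}
A. L. Stolyar. Large-scale behavior of a particle system with mean-field
interaction: traveling wave solutions. {\it Adv. Appl. Probab.} {\bf 55} (2023).

\bibitem{St2}
A. L. Stolyar. A particle system with mean-field interaction: large-scale limit
of stationary distributions. {\it Stochastic Systems} {\bf 13} (2023).

\bibitem{TW07}
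K. Talwar and U. Wieder. Balanced allocations: the weighted case.
{\it Proc. 39th ACM STOC}, 2007, 256--265.

\bibitem{TW14}
K. Talwar and U. Wieder. Balanced allocations: a simple proof for the heavily
loaded case. {\it Proc. 41st ICALP}, 2014, 979--990.

\end{thebibliography}
\end{document}
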